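\documentclass[twocolumn,pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rout}{\hat\varrho_{\rm out}}
\newcommand{\rin}{\hat\varrho_{\rm in}}

\begin{document}

\title{Maximal entanglement transmitted by two absorbing optical fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The largest amount of entanglement that two absorbing fibers can deliver from a two-mode source is determined in the limit of high loss, for input states of any type and any energy. For power transmissions $\eta_1,\eta_2$ and input-referred excess noises $\nu_1,\nu_2$, the supremum of the entanglement of formation is $[\kappa^2/4+o(1)]\,\eta_1\eta_2\ln(1/\eta_1\eta_2)$, where $\kappa=\max(0,1-\nu_1-\nu_2)$. For fibers of comparable length the same law holds for the relative entropy of entanglement. Two-mode squeezed vacua attain it, so that no non-Gaussian source does better at leading order. Their relative entropy of entanglement, however, is not monotonic in the squeezing. Its maximum exceeds the saturation value at infinite squeezing by a factor that grows without bound with the fiber length.
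\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A source of entangled light is often placed between two receivers and connected to each by a fiber. One may hope to compensate for absorption by choosing the source well, for instance by using many photons. Scheel and Welsch \cite{SW} examined this question for the two-mode squeezed vacuum (TMSV). They bounded the relative entropy of entanglement \cite{VP} by the distance to the separable Gaussian states. They found numerically that this distance saturates with increasing squeezing, and concluded that the fiber length alone limits the entanglement that can be transported. Their analysis covered neither non-Gaussian inputs nor non-Gaussian separable states.

Gaussian inputs are by now well understood. The Gaussian distance can be computed by convergent algorithms, and it can be strictly larger than the distance to all separable states \cite{Chen,MW}. The entanglement of formation of Gaussian states is known and equals their entanglement cost \cite{Giedke,Adesso,GA}. For a TMSV with one arm sent through a noisy phase-insensitive channel, the regularized relative entropy of entanglement is known as well \cite{Pir}.

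Much less is known when the input is arbitrary. Gaussian entanglement was conjectured to be the most robust \cite{Allegra}, but non-Gaussian states can survive noise that disentangles every Gaussian state \cite{SIS,FZ,FT}. The standard bounds that hold for every input treat one of the fibers as perfect. If the other has power transmission $\eta$, they limit the relative entropy of entanglement to $-\ln(1-\eta)$ \cite{PLOB} and the entanglement cost to about $\eta\ln(1/\eta)$ \cite{Wilde}. Central sources have also been studied for finite-dimensional channels and for protocols in which the source takes part in classical communication \cite{MFS,CCGLC}. To our knowledge, the optimum over all two-mode inputs with loss in both arms has not been determined.

Our aim is to find this optimum for long fibers, including its constant. For two cold fibers of length $l$ and absorption length $l_{\rm A}$ it is asymptotically equal to $(l/l_{\rm A})e^{-4l/l_{\rm A}}$, whereas the single-fiber bounds decay only as $e^{-2l/l_{\rm A}}$. The proof reduces the problem to the concurrence of a $4\times4$ matrix of field moments, and then shows that this concurrence cannot exceed one.

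Section~\ref{sec:model} describes the model and states the result. Section~\ref{sec:given} treats a source of bounded energy, and Section~\ref{sec:all} optimizes over all sources. Section~\ref{sec:tmsv} shows that the TMSV attains the bound and compares the maximum with the saturation value. Section~\ref{sec:concl} concludes, and two auxiliary statements are proved in the Appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two-mode light in absorbing fibers}
\label{sec:model}

Let the modes $\hat a$ and $\hat b$ pass through fibers with perfect input coupling, transmission coefficients $T_i$, and thermal photon numbers $n_{{\rm th}i}$ ($i=1,2$). We put
\begin{equation}
\eta_i=|T_i|^2=e^{-2l_i/l_{\rm A}},\qquad
\nu_i=\frac{1-\eta_i}{\eta_i}\,n_{{\rm th}i}.
\end{equation}
Up to local phases, the output state is
\begin{equation}
\rout={\cal L}_\eta\bigl({\cal N}_\nu(\rin)\bigr).
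\end{equation}
Here ${\cal N}_\nu$ displaces the two modes by independent circular Gaussian random amplitudes of mean squares $\nu_1,\nu_2$, and ${\cal L}_\eta$ is pure loss with power transmissions $\eta_1,\eta_2$. We denote the larger and the smaller of the $\eta_i$ by $\eta_+$ and $\eta_-$, and write
\begin{equation}
\ve=\eta_1\eta_2,\qquad \kappa=\max(0,1-\nu_1-\nu_2).
\end{equation}
The high-loss limit is $\eta_+\to0$ at fixed $\nu_i$, and the symbols $o$ and $O$ refer to it. Cold fibers have $\kappa=1$. A fiber with $\nu_i\ge1$ destroys all entanglement, so only bounded $\nu_i$ are of interest.

The entanglement of formation $E_F$ is the infimum of the mean reduced entropy over all pure-state ensembles, discrete or continuous. It is convex, also for continuous mixtures, and does not increase on average under local measurements \cite{Shirokov}. The relative entropy of entanglement $E_R$ is the infimum of $S(\hat\varrho\|\hat\sigma)=\Tr[\hat\varrho(\ln\hat\varrho-\ln\hat\sigma)]$ over all separable $\hat\sigma$. It satisfies $E_R\le E_F$ \cite{VP,LS}. We shall also need the thermal entropy
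\begin{equation}
g(x)=(1+x)\ln(1+x)-x\ln x,
\end{equation}
which is increasing and concave and equals $x\ln(1/x)+O(x)$ for small $x$.

The main result is the following. {\em With the supremum taken over all two-mode states,}
\begin{equation}
\label{mainF}
\sup_{\rin}E_F(\rout)=\Bigl[\frac{\kappa^2}{4}+o(1)\Bigr]\,\ve\ln\frac1\ve .
\end{equation}
{\em If, in addition,}
\begin{equation}
\label{cond}
\eta_+\ln(1/\eta_-)\to0,
\end{equation}
{\em then also}
\begin{equation}
\label{mainR}
\sup_{\rin}E_R(\rout)=\Bigl[\frac{\kappa^2}{4}+o(1)\Bigr]\,\ve\ln\frac1\ve .
\end{equation}
Condition (\ref{cond}) holds whenever the ratio of the two lengths stays bounded. For equal lengths the leading term is $\kappa^2(l/l_{\rm A})e^{-4l/l_{\rm A}}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entanglement obtained from a source of bounded energy}
\label{sec:given}

\subsection{The moment matrix}

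Let $\hat\omega={\cal N}_\nu(\rin)$ be the state that enters the loss stage. In this section $\av{\cdot}$ refers to $\hat\omega$, and we assume that
\begin{equation}
\label{energy}
\av{\hat N^3}\le L,\qquad \hat N=\hat n_a+\hat n_b .
\end{equation}
The central object is the positive semidefinite matrix
\begin{equation}
G_{nm,n'm'}=\av{\hat a^{\dagger n'}\hat b^{\dagger m'}\hat a^{n}\hat b^{m}},
\quad n,m,n',m'\in\{0,1\}.
\end{equation}
Matrices of this kind are familiar from separability criteria \cite{SV,MPHH}. We regard $G$ as an unnormalized two-qubit density matrix with $G_{00,00}=1$.

Identify two-qubit vectors $v$ with $2\times2$ matrices $(v_{nm})$, and let $B$ be the symmetric bilinear form with $B(v,v)=2\det v$. Wootters \cite{Wootters} showed that every positive semidefinite $G$ can be written as
\begin{equation}
\label{takagi}
G=\sum_{i=1}^4x_ix_i^\dagger,\qquad B(x_i,x_j)=\lambda_i\delta_{ij},
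\end{equation}
with $\lambda_1\ge\dots\ge\lambda_4\ge0$, and that the concurrence
\begin{equation}
C(G)=\max(0,\lambda_1-\lambda_2-\lambda_3-\lambda_4)
\end{equation}
is the minimum of $2\sum_k|\det v^k|$ over all decompositions $G=\sum_kv^kv^{k\dagger}$. The function $C$ is continuous. A normalized two-qubit state of concurrence $c$ has $E_F={\cal E}(c)$, the binary entropy of $(1-\sqrt{1-c^2})/2$. For small $c$,
\begin{equation}
\label{calE}
{\cal E}(c)=\tfrac14c^2\ln(1/c^2)+O(c^2).
\end{equation}

Let $\Omega$ be a purification of $\hat\omega$. The output is then purified by $\sum_{n,m}|n,m\rangle\otimes\chi_{nm}$, where
\begin{align}
\chi_{nm}&=\sqrt{\frac{\eta_1^n\eta_2^m}{n!\,m!}}\;\hat Z\hat a^n\hat b^m\,\Omega,\\
\hat Z&=(1-\eta_1)^{\hat n_a/2}(1-\eta_2)^{\hat n_b/2}.
\end{align}
The numbers $P_{nm}=\|\chi_{nm}\|^2$ form the photon-number distribution at the output. The block of $\rout$ with $n,m\le1$ is
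\begin{equation}
\label{block}
{\bf T}G^\eta{\bf T},\qquad
{\bf T}={\rm diag}(1,\sqrt{\eta_1})\otimes{\rm diag}(1,\sqrt{\eta_2}),
\end{equation}
where $G^\eta$ is the Gram matrix of the four vectors $\hat Z\hat a^n\hat b^m\Omega$. Since $0\le1-\hat Z^2\le\eta_+\hat N$, each element of $G-G^\eta$ is at most $\eta_+L$ in modulus.

A lower bound follows at once. Let each receiver test whether the mode contains at most one photon. Both tests succeed with probability $1-o(1)$ and leave the block (\ref{block}), whose concurrence is $\sqrt\ve\,C(G^\eta)$. By Eq.~(\ref{calE}),
\begin{equation}
\label{lower}
E_F(\rout)\ge\bigl[\tfrac14C(G)^2+o(1)\bigr]\ve\ln(1/\ve).
\end{equation}

\subsection{Upper bound from a pure-state ensemble}
\label{sec:ensemble}

The terms with two photons in one fiber are not negligible compared with $\ve$. We therefore need an ensemble that absorbs them into local states.

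For an unnormalized vector $V=\sum V_{nm}|n,m\rangle$, let $p_0\ge p_1\ge\dots$ be the squared singular values of $(V_{nm})$, and define the mean Schmidt index
\begin{equation}
J(V)=\sum_{j\ge0}j\,p_j .
\end{equation}
A distribution on $\{0,1,\dots\}$ with mean $x$ has entropy at most $g(x)$. By concavity, any ensemble for $\rout$ therefore gives
\begin{equation}
\label{EJ}
E_F(\rout)\le g(\bar J),
\end{equation}
where $\bar J$ is the ensemble average of $J$.

By Ky Fan's minimum principle, $J(V)$ is at most the photon-number expectation of either mode in $V$. A second estimate holds if $V_{00}\ne0$. The matrix
\begin{equation}
R_{nm}=V_{nm}-V_{n0}V_{0m}/V_{00}
\end{equation}
differs from $V$ by a matrix of rank one, so that $p_j(V)\le p_{j-1}(R)$ for $j\ge1$. It vanishes for $n=0$ and for $m=0$. The same principle now yields
\begin{equation}
\label{JR}
J(V)\le\sum_{n,m\ge1}n\,|R_{nm}|^2 .
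\end{equation}

Call a decomposition $G^\eta=\sum_{k=1}^rv^kv^{k\dagger}$ {\em regular} if $v^k_{00}\ne0$ for all $k$, and associate with it the numbers
\begin{equation}
\label{PhiW}
\Phi=\sum_k\frac{|\det v^k|^2}{|v^k_{00}|^2},\qquad
W=\sum_k\frac1{|v^k_{00}|^2}.
\end{equation}
Let ${\cal K}$ be the span of the four vectors $\chi_{nm}$ with $n,m\le1$, and let $\Pi$ project onto it. The assignment $\chi_{nm}\mapsto(({\bf T}v^k)_{nm})_{k=1}^r$ preserves inner products and thus defines an isometry $I:{\cal K}\to\mathbb C^r$. Choose an orthonormal basis $f_j$ of ${\cal K}^\perp$ and independent uniform random signs $\zeta_j$, and set
\begin{equation}
\varphi_k(\chi)=(I\Pi\chi)_k+\frac1{\sqrt r}\sum_j\zeta_j\langle f_j|\chi\rangle .
\end{equation}
With $\mathbb E$ denoting the average over the signs,
\begin{equation}
\sum_k\mathbb E\,\varphi_k(\chi)\varphi_k(\chi')^*=\langle\chi'|\chi\rangle .
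\end{equation}
The vectors $V^k_{nm}=\varphi_k(\chi_{nm})$ hence form an exact ensemble,
\begin{equation}
\rout=\sum_k\mathbb E\,|V^k\rangle\langle V^k| .
\end{equation}
From $\mathbb E|\sum_j\zeta_jc_j|^4\le3(\sum_j|c_j|^2)^2$ we obtain $(\mathbb E|\varphi_k(\chi)|^4)^{1/4}\le2\|\chi\|$. The Cauchy--Schwarz inequality then gives $\mathbb E|V^k_{n0}V^k_{0m}|^2\le16P_{n0}P_{0m}$, and therefore
\begin{equation}
\label{Rest}
\sum_k\mathbb E|R^k_{nm}|^2\le2P_{nm}+32\,W P_{n0}P_{0m}.
\end{equation}

The entries of $V^k$ with $n,m\le1$ do not depend on the signs, and $R^k_{11}=\sqrt\ve\,\det v^k/v^k_{00}$. The term $n=m=1$ of Eq.~(\ref{JR}) thus contributes exactly $\ve\Phi$. In all other terms $n\le n(n-1)m+nm(m-1)$. Loss multiplies a factorial moment of orders $(j,j')$ by $\eta_1^j\eta_2^{j'}$. Summing over these terms, we find
\begin{align}
{\sum}'nP_{nm}&\le\ve\eta_+\av{\hat N^3},\\
{\sum}'nP_{n0}P_{0m}&\le\ve\eta_+\av{\hat N^2}\av{\hat N}\le\ve\eta_+\av{\hat N^3}.
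\end{align}
Altogether,
\begin{equation}
\label{Jbound}
\bar J\le\ve\bigl[\Phi+(2+32W)\eta_+L\bigr].
\end{equation}

In Appendix~\ref{app:reg} the following is proved. For given $L$ and $\delta>0$ there is a constant $W_0$ such that, for all sufficiently small $\eta_+$ and all states obeying Eq.~(\ref{energy}), $G^\eta$ has a regular decomposition with $\Phi\le C(G)^2/4+\delta/2$ and $W\le W_0$. Equations (\ref{EJ}) and (\ref{Jbound}) then give
\begin{equation}
\label{upper}
E_F(\rout)\le g\bigl(\ve[\tfrac14C(G)^2+\delta]\bigr),
\end{equation}
as soon as $\eta_+$ is below a threshold that depends only on $L$ and $\delta$. Together with Eq.~(\ref{lower}), this determines the high-loss behavior of every source obeying Eq.~(\ref{energy}):
\begin{equation}
\label{law}
E_F(\rout)=\bigl[\tfrac14C(G)^2+o(1)\bigr]\ve\ln(1/\ve).
\end{equation}

\subsection{A bound valid at all transmissions}

We also need a rough bound without a threshold. Repeat the construction with ${\cal K}$ spanned by $\chi_{00}$ alone, $r=1$, and $V_{00}=\sqrt{P_{00}}$. Equation (\ref{Rest}) holds with $W=1/P_{00}$, and summing it over all $n,m\ge1$ gives
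\begin{equation}
\bar J\le\ve\bigl[2\av{\hat n_a\hat n_b}+32\av{\hat n_a}\av{\hat n_b}/P_{00}\bigr].
\end{equation}
If $\eta_+\av{\hat N}\le1/2$, then $P_{00}\ge1/2$ and $\bar J\le17\ve\av{\hat N^2}$. Otherwise we use the photon number of the weaker mode, for any ensemble, and get $\bar J\le\eta_-\av{\hat N}\le2\ve\av{\hat N}^2$. In both cases
\begin{equation}
\label{rough}
E_F(\rout)\le g\bigl(17\ve\av{\hat N^2}\bigr).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entanglement obtained from arbitrary sources}
\label{sec:all}

\subsection{Largest concurrence of the moment matrix}

A general positive matrix with $G_{00,00}=1$ can have arbitrarily large concurrence. We now show that the commutation relations exclude this: {\em the moment matrix of every state ${\cal N}_\nu(\rin)$ with finite $\av{\hat N^3}$ satisfies}
\begin{equation}
\label{Ckappa}
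C(G)\le\kappa .
\end{equation}
For $\kappa=1$ this is an analogue, for two bosonic modes, of the bound on pair concurrence in symmetric multiqubit states \cite{KBI}.

For a complex $2\times2$ matrix $c$ define
\begin{equation}
\label{Q}
Q(c)=\sum c_{nm}c^*_{n'm'}\,G_{n'm,nm'} .
\end{equation}
This is the normally ordered mean squared modulus of the polynomial $\sum c_{nm}\hat a^{\dagger n}\hat b^m$. It suffices to prove that
\begin{equation}
\label{Qkappa}
Q(c)\ge-\kappa\quad\mbox{whenever}\quad|\det c|=1 .
\end{equation}

To see this, we use the local normal form of Ref.~\cite{VDD}. Suppose first that $G$ has full rank. The vectors $x_i/\sqrt{\lambda_i}$ from Eq.~(\ref{takagi}) are then orthonormal with respect to $B$, and so are the four Bell states with suitable phases. The maps $A_1\otimes A_2$ with $\det A_i=1$ realize the whole group ${\rm SO}(4,\mathbb C)$ of $B$. One of them therefore makes $G$ Bell diagonal, with weight $\lambda_1$ on the singlet. The expectation of the swap operator in the transformed matrix is $-(\lambda_1-\lambda_2-\lambda_3-\lambda_4)$. This expectation equals $Q(A_1^\dagger A_2)$, as is checked on product vectors and extended by linearity. Hence Eq.~(\ref{Qkappa}) implies Eq.~(\ref{Ckappa}). For singular $G$, add a small multiple of the unit matrix, which only increases $Q$, and use the continuity of $C$.

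In proving Eq.~(\ref{Qkappa}) we may assume $c_{11}\ne0$, again by continuity. The polynomial then has the form
\begin{equation}
c_{11}(\hat a^\dagger-\alpha^*)(\hat b-\beta)+\det c/c_{11}.
\end{equation}
Displacements commute with ${\cal N}_\nu$, so $\alpha$ and $\beta$ can be absorbed into $\rin$. The noise leaves $\av{\hat a^\dagger\hat b}$ unchanged and adds $\nu_i$ to the photon numbers. With $t=|c_{11}|^{-2}$, and expectation values now taken in the displaced $\rin$, we have
\begin{equation}
\label{Qt}
Q(c)\ge t+\frac{\av{(\hat n_a+\nu_1)(\hat n_b+\nu_2)}}{t}-2|\av{\hat a^\dagger\hat b}| .
\end{equation}

Three inequalities hold for every state and every $t>0$:
\begin{align}
2|\av{\hat a^\dagger\hat b}|&\le1+t+\av{\hat n_a\hat n_b}/t,\label{HZ0}\\
2|\av{\hat a^\dagger\hat b}|&\le t+\av{(\hat n_a+1)\hat n_b}/t,\label{HZ1}\\
2|\av{\hat a^\dagger\hat b}|&\le t+\av{\hat n_a(\hat n_b+1)}/t.\label{HZ2}
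\end{align}
The last two follow from the Cauchy--Schwarz inequality. The first is proved in Appendix~\ref{app:HZ}. It states that the Hillery--Zubairy separability condition $|\av{\hat a^\dagger\hat b}|\le\av{\hat n_a\hat n_b}^{1/2}$ \cite{HZ} can be violated by at most $1/2$.

If $\nu_1+\nu_2\le1$, add Eqs.~(\ref{HZ0})--(\ref{HZ2}) with weights $\kappa,\nu_1,\nu_2$. Otherwise add only the last two, with weights $\nu_i/(\nu_1+\nu_2)$. In both cases
\begin{equation}
2|\av{\hat a^\dagger\hat b}|\le\kappa+t+\av{\hat n_a\hat n_b+\nu_1\hat n_b+\nu_2\hat n_a}/t .
\end{equation}
Insertion into Eq.~(\ref{Qt}) gives Eq.~(\ref{Qkappa}), and thus Eq.~(\ref{Ckappa}).

\subsection{Removal of the energy restriction}

A source may be chosen brighter as the fibers get longer, so Eq.~(\ref{law}) does not yet bound the supremum. We remove the restriction (\ref{energy}) by conditioning on a heterodyne measurement of a small part of the lost light. Similar conditioning is used in de Finetti theorems for coherent states \cite{DOS}.

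Fix $0<h<1$ and split off an initial loss $h$ in both arms:
\begin{equation}
{\cal L}_\eta{\cal N}_\nu={\cal L}_{\eta'}{\cal N}_{\nu'}{\cal L}_{1-h},
\end{equation}
where $\eta_i'=\eta_i/(1-h)$ and $\nu_i'=(1-h)\nu_i$. Let the light removed in the first stage be heterodyned, with outcome $y\in\mathbb C^2$ and probability density $p(y)$. Denote by $\hat\varrho_y$ the conditional state of the remaining light, displaced by $-\sqrt{(1-h)/h}\,y$. Then $\rout$ is the mixture, with weight $p(y)$, of locally displaced copies of ${\cal L}_{\eta'}(\hat\omega_y)$, where $\hat\omega_y={\cal N}_{\nu'}(\hat\varrho_y)$.

The average of $\hat\varrho_y$ does not depend on the input. For a coherent input of amplitude $\gamma$, the outcome is $y=\sqrt h\,\gamma+z$ with $z$ a standard complex Gaussian vector, and $\hat\varrho_y$ is the coherent state of amplitude $-\sqrt{(1-h)/h}\,z$. The average is therefore thermal, with $(1-h)/h$ photons per mode. Linear combinations of coherent-state projectors are dense in the trace class, so the same is true for every $\rin$. In particular,
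\begin{equation}
M(y)=\Tr(\hat\omega_y\hat N^3)
\end{equation}
has a finite mean $\bar M$ that depends only on $h$ and the $\nu_i$.

For outcomes with $M(y)\le L$ we apply Eqs.~(\ref{upper}) and (\ref{Ckappa}). For the others we apply Eq.~(\ref{rough}), with $\av{\hat N^2}\le M(y)^{2/3}\le M(y)L^{-1/3}$. The convexity of $E_F$ and the concavity of $g$ give
\begin{equation}
\label{final}
E_F(\rout)\le g\Bigl(\frac{\ve}{(1-h)^2}\Bigl[\frac{\kappa'^2}{4}+\delta+\frac{17\bar M}{L^{1/3}}\Bigr]\Bigr),
\end{equation}
where $\kappa'=\max(0,1-\nu_1'-\nu_2')$. This holds for all $\rin$ once $\eta_+$ is below a threshold that depends only on $h$, $L$, and $\delta$.

Divide by $\ve\ln(1/\ve)$ and take the upper limit $\eta_+\to0$. Then let $L\to\infty$, $\delta\to0$, and finally $h\to0$. This proves the upper bound in Eq.~(\ref{mainF}), and by $E_R\le E_F$ also that in Eq.~(\ref{mainR}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
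\section{Transmission of a two-mode squeezed vacuum}
\label{sec:tmsv}

\subsection{Entanglement of formation}

For $\kappa=0$ nothing remains to be proved, so let $\kappa>0$. Consider a TMSV with a fixed mean photon number $\bar n$ per mode, and put
\begin{equation}
\mu=\sqrt{\bar n(\bar n+1)},\quad N_i=\bar n+\nu_i,\quad
\Delta=\mu-\sqrt{N_1N_2}.
\end{equation}
We have $\Delta<1/2$, and $\Delta\to\kappa/2$ as $\bar n\to\infty$. We take $\bar n$ so large that $\Delta>0$. In the basis $00,01,10,11$, and with a suitable choice of phase,
\begin{equation}
\label{Gtmsv}
G=\begin{pmatrix}1&0&0&\mu\\0&N_2&0&0\\0&0&N_1&0\\\mu&0&0&N_1N_2+\mu^2\end{pmatrix},
\end{equation}
so that $C(G)=2\Delta$. Equation (\ref{law}) gives
\begin{equation}
\label{EFtmsv}
E_F(\rout)=[\Delta^2+o(1)]\,\ve\ln(1/\ve),
\end{equation}
as can also be read off from the known Gaussian formulas \cite{Giedke,Adesso}. Since $\bar n$ is arbitrary, the proof of Eq.~(\ref{mainF}) is complete.

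The entanglement cost never exceeds $E_F$ and equals it for Gaussian states \cite{GA}. Its supremum over inputs of finite energy therefore obeys Eq.~(\ref{mainF}) as well.

For cold fibers the optimal source is not unique. A single photon divided at a balanced beam splitter has $|\av{\hat a^\dagger\hat b}|=1/2$ and $\av{\hat n_a\hat n_b}=0$, hence $C(G)=1$. At leading order it delivers as much entanglement of formation as any state with many photons.

\subsection{Distance to all separable states}

Assume Eq.~(\ref{cond}), which implies $\ve\ln(1/\ve)=o(\eta_-)$. We show that
\begin{equation}
\label{ERtmsv}
E_R(\rout)=[\Delta^2+o(1)]\,\ve\ln(1/\ve).
\end{equation}
The upper bound follows from Eq.~(\ref{EFtmsv}). For the lower bound it suffices to consider separable states $\hat\sigma$ with $S(\rout\|\hat\sigma)\le\ve\ln(1/\ve)$.

Remove from both states the coherences between four subspaces: the span of $|0,0\rangle$ and $|1,1\rangle$, the vector $|1,0\rangle$, the vector $|0,1\rangle$, and the remainder. This does not increase the relative entropy, which becomes a sum over the blocks of the nonnegative quantities
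\begin{equation}
d(X\|Y)=\Tr[X(\ln X-\ln Y)]-\Tr X+\Tr Y .
\end{equation}
The one-photon populations of $\rout$ are $\eta_iN_i[1+o(1)]$, and their blocks contribute only $o(\eta_i)$. The corresponding populations of $\hat\sigma$ must therefore also be $\eta_iN_i[1+o(1)]$. Since the partial transpose of $\hat\sigma$ is positive, it follows that
\begin{equation}
\label{ppt}
|\langle0,0|\hat\sigma|1,1\rangle|\le\sqrt{\ve N_1N_2}\,[1+o(1)] .
\end{equation}

Let $X$ and $Y$ be the two-dimensional blocks of $\rout$ and $\hat\sigma$. Pinsker's inequality gives $Y\to{\rm diag}(1,0)$. The eigenvector of $Y$ with the smaller eigenvalue is thus proportional to $|1,1\rangle-\theta|0,0\rangle$, where $|\theta|$ is bounded by the right-hand side of Eq.~(\ref{ppt}). Let $x_-$ be the smaller eigenvalue of $X$, and let $x$ be the expectation of $X$ in that eigenvector of $Y$. Equations (\ref{block}) and (\ref{Gtmsv}) give
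\begin{align}
x_-&=\ve[N_1N_2+o(1)],\\
x&=\ve\bigl[N_1N_2+|\mu-\theta/\sqrt\ve|^2+o(1)\bigr].
\end{align}
Both numbers are of order $\ve$, and $x-x_-\ge\ve[\Delta^2+o(1)]$.

Let $X'$ be the diagonal part of $X$ in the eigenbasis of $Y$. Then
\begin{align}
d(X\|Y)&=\Tr X\ln X-\Tr X'\ln X'+d(X'\|Y)\nonumber\\
&\ge x_-\ln x_--x\ln x+O(\ve)\nonumber\\
&=(x-x_-)\ln(1/\ve)+O(\ve).
\end{align}
In the second line we used that the larger eigenvalues of $X$ and $X'$ are close to one and differ by $O(\ve)$. This proves Eq.~(\ref{ERtmsv}). Letting $\bar n$ grow completes the proof of Eq.~(\ref{mainR}).

\subsection{Comparison with the Gaussian distance and the saturation value}

Let $E_G\ge E_R$ be the distance to the separable Gaussian states used in Ref.~\cite{SW}. The output has mean photon numbers $n_i=\eta_iN_i$ and correlation $\av{\hat a\hat b}=\sqrt\ve\,\mu$. Compare it with the Gaussian state that has the same $n_i$ and correlation $\sqrt{n_1n_2}$. This state has a nonnegative $P$ function and is separable.

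Both are two-mode squeezed thermal states. Their squeezing parameters differ by $\xi-\xi'=\sqrt\ve\,[\Delta+o(1)]$, and their thermal photon numbers $m_i$ and $m_i'$ equal $n_i+O(\ve)$. Their relative entropy is the sum of the relative entropies of the thermal factors, which are $O(\ve^2/\eta_i)$, and the term
\begin{equation}
(1+m_1+m_2)\sinh^2(\xi-\xi')\sum_i\ln(1+1/m_i').
\end{equation}
Hence $E_G$ also obeys Eq.~(\ref{ERtmsv}). At fixed squeezing, the restriction to Gaussian separable states is exact to leading order.

Now reverse the order of the limits. Take identical fibers of fixed transmission $\eta$ and let $\bar n\to\infty$. A balanced beam splitter turns the output into a product of two Gaussian states. In vacuum units, each has one quadrature variance $v\to1-\kappa\eta$ and one variance $w\to\infty$. Raising $v$ to $1$ makes the state classical, and therefore separable. For each mode the relative entropy of this change is
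\begin{multline}
g\Bigl(\frac{\sqrt w-1}2\Bigr)-g\Bigl(\frac{\sqrt{vw}-1}2\Bigr)\\
+\frac{\sqrt w}4(v-1)\ln\frac{\sqrt w+1}{\sqrt w-1},
\end{multline}
which tends to $(v-1-\ln v)/2$. Consequently
\begin{align}
\limsup_{\bar n\to\infty}E_G(\rout)&\le-\ln(1-\kappa\eta)-\kappa\eta\nonumber\\
&=\tfrac12\kappa^2\eta^2+O(\eta^3),
\label{sat}
\end{align}
the expression found in Ref.~\cite{PLOB} for an additive-noise channel.

By Eq.~(\ref{ERtmsv}), suitable finite squeezing instead gives $[\tfrac12\kappa^2+o(1)]\eta^2\ln(1/\eta)$. For long fibers, both $E_R$ and $E_G$ thus rise above the saturation value before they approach it. The ratio of the maximum to the saturation value is at least $[1+o(1)]\,2l/l_{\rm A}$. This does not conflict with the saturation curves of Ref.~\cite{SW}, which were computed for $l\le0.1\,l_{\rm A}$.

The logarithm in Eq.~(\ref{ERtmsv}) disappears on regularization. The output is also a TMSV of mean photon number $n_1$ with one arm sent through a noisy phase-insensitive channel, so the formula of Ref.~\cite{Pir} applies. With $\phi(x)=x\ln x$, and $\tau$ the smaller root of $\tau(1+n_1+n_2-\tau)=\ve\mu^2$, it reads
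\begin{multline}
E_R^\infty=\phi(\tau)+\phi(1+n_1+n_2-\tau)\\
-\sum_i\bigl[\phi(n_i)+g(n_i-\tau)\bigr].
\end{multline}
Expansion at $\tau=\ve\mu^2[1+o(1)]$ gives
\begin{equation}
E_R^\infty=\ve\Bigl[\mu^2\ln\frac{\mu^2}{N_1N_2}-\mu^2+N_1N_2+o(1)\Bigr].
\end{equation}
Together with Eq.~(\ref{ERtmsv}), this shows that $E_R/E_R^\infty$ is unbounded on two-mode Gaussian states.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{sec:concl}

We have determined, to leading order at high loss, the largest entanglement of formation and the largest relative entropy of entanglement that two fibers can deliver from a two-mode source. The limit observed by Scheel and Welsch for squeezed vacua is thereby extended to all input states, and its value is given by Eqs.~(\ref{mainF}) and (\ref{mainR}). For the relative entropy it is approached at finite squeezing and lies well above the saturation value.

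A fixed source enters the leading term only through the concurrence of its moment matrix. Non-Gaussian states may remain entangled when $\nu_1+\nu_2\ge1$ \cite{SIS,FZ}, but Eq.~(\ref{mainF}) shows that their entanglement is then $o(\ve\ln(1/\ve))$, whatever their energy.

The result also covers entanglement generation at a cold, strongly absorbing beam splitter whose transformation matrix is $\sqrt\eta$ times a unitary matrix. Such a device acts as a lossless beam splitter followed by two equal fibers. If it is balanced, two squeezed vacua are an optimal input at leading order.

The statements are asymptotic. The compactness argument of Appendix~\ref{app:reg} gives no rate for the remainder, and we make no claim about the best source for short fibers. The optimum for several modes per fiber, and the sharp constant for distillable entanglement, are not determined here.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
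\appendix
\section{Regular decompositions of the moment matrix}
\label{app:reg}

We prove the statement used in Section~\ref{sec:ensemble}. Regularity, $\Phi$, and $W$ are defined as in Eq.~(\ref{PhiW}) for any positive semidefinite matrix.

\subsection{Existence and stability}

Every positive semidefinite $G$ with $G_{00,00}>0$ has a regular decomposition. Indeed, in any decomposition the list $(v^k_{00})_k$ is nonzero, and a unitary mixing of the vectors makes all its entries nonzero.

Regular decompositions are also stable. By splitting vectors we may assume $r\ge4$, without changing $\Phi$. The $4\times r$ matrix with columns $v^k$ can be written as $G^{1/2}U$ with $UU^\dagger=1$. If $G'\ge0$ is close to $G$, the columns of $G'^{1/2}U$ form a regular decomposition of $G'$, and $\Phi$ and $W$ depend continuously on $G'$.

\subsection{Equalization}

Let $G$ be a moment matrix and $C=C(G)$. We first find a decomposition $G=\sum_kz^kz^{k\dagger}$ with
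\begin{equation}
\label{equal}
2\det z^k=C\,|z^k_{00}|^2\quad\mbox{for all }k .
\end{equation}
For $C=0$ this is part of Wootters' theorem. For $C>0$ we use his equalization argument \cite{Wootters}, with the weight $|z_{00}|^2$ in place of the norm.

Put $y^1=x_1$ and $y^j=ix_j$ for $j=2,3,4$. The real symmetric matrix with elements
\begin{equation}
B(y^i,y^j)-C\,{\rm Re}\bigl(y^i_{00}y^{j*}_{00}\bigr)
\end{equation}
has trace $C-CG_{00,00}=0$. A real orthogonal matrix $O$ therefore transforms it into one with zero diagonal. The vectors $z^k=\sum_iO_{ki}y^i$ satisfy Eq.~(\ref{equal}).

The vectors with $z^k_{00}\ne0$ contribute exactly $C^2/4$ to $\Phi$. It remains to deal with those for which $z_{00}=0$. By Eq.~(\ref{equal}) they satisfy $z_{10}z_{01}=0$.

\subsection{Vectors without a vacuum component}

A displacement of the modes acts on all vectors by an invertible map that preserves $v_{00}$ and $\det v$. We may hence assume $\av{\hat a}=\av{\hat b}=0$, so that $\hat a\Omega$ and $\hat b\Omega$ are orthogonal to $\Omega$. The range of $G$ consists of the vectors $y_{nm}=\langle f|\hat a^n\hat b^m\Omega\rangle$ with arbitrary $f$.

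If $\hat a\Omega=0$ or $\hat b\Omega=0$, then also $\hat a\hat b\Omega=0$. All vectors in the range then have zero determinant, and every regular decomposition has $\Phi=0$. Otherwise, we replace each nonzero $z$ with $z_{00}=0$ by a nearby vector $v$ in the range, depending on a small parameter $\theta>0$.

(i) Let $z_{10}\ne0$ and $z_{01}=0$. Since $\Omega$ and $\hat b\Omega$ are linearly independent, the range contains a vector $y$ with $y_{00}=z_{10}$ and $y_{01}=z_{11}$. For $v=z+\theta y$ we have $v_{00}=\theta z_{10}$ and $\det v=O(\theta^2)$. The case with the modes interchanged is the same.

(ii) Let $z_{10}=z_{01}=0$. The range contains a vector $y$ with $y_{00}=0$ and $y_{10}y_{01}=z_{11}$. It also contains a vector $y'$ with $y'_{00}=1$ and $y'_{10}=y'_{01}=0$. For $v=z+\theta y+\theta^2y'$ we have $v_{00}=\theta^2$ and $\det v=O(\theta^3)$.

In both cases $|\det v|^2/|v_{00}|^2=O(\theta^2)$. We obtain a matrix $G_\theta\to G$, with range contained in that of $G$, and a regular decomposition of it with $\Phi=C^2/4+O(\theta^2)$.

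For fixed $0<p<1$ write
\begin{equation}
G=(1-p)G_\theta+pG',\qquad G'=G_\theta+\frac{G-G_\theta}{p}.
\end{equation}
The matrix $G'$ is supported on the range of $G$ and tends to $G$, so it is positive semidefinite for small $\theta$. By stability it then has a regular decomposition with $\Phi\le\Phi_0+1$, where $\Phi_0$ belongs to one fixed regular decomposition of $G$. Joining the two decompositions gives
\begin{equation}
\Phi\le(1-p)\bigl[C^2/4+O(\theta^2)\bigr]+p(\Phi_0+1).
\end{equation}
Choosing first $p$ and then $\theta$ small, we make $\Phi$ smaller than any number above $C^2/4$.

\subsection{Uniformity}

The states with $\av{\hat N^3}\le L$ form a compact set in trace norm. The elements of $G$ are continuous on it, because they grow at most like $\hat N^2$. The corresponding moment matrices therefore form a compact set.

By the preceding steps and the continuity of $C$, each of these matrices has a neighborhood in the positive cone with the following property. For any two matrices $G$ and $G'$ in it, $G'$ has a regular decomposition with $\Phi\le C(G)^2/4+\delta/2$ and with $W$ below a constant that depends only on the neighborhood.

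Finitely many of these neighborhoods cover the compact set. The elements of $G-G^\eta$ are bounded by $\eta_+L$. Hence, for all sufficiently small $\eta_+$, uniformly in the state, $G$ and $G^\eta$ lie in a common member of the cover. The largest of the finitely many constants is the required $W_0$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Largest violation of the Hillery--Zubairy condition}
\label{app:HZ}

The operators in Eq.~(\ref{HZ0}) commute with $\hat N$. It is therefore enough to consider a pure state $\sum_n\psi_n|n,m\rangle$ with $m=K-n$ and fixed $K$. Then
\begin{equation}
|\av{\hat a^\dagger\hat b}|\le\sum_{n=0}^{K-1}\sqrt{(n+1)m}\;|\psi_n\psi_{n+1}| .
\end{equation}
Given $t>0$, choose $s>0$ such that
\begin{equation}
\label{ts}
t=\frac{sU}{U+1},\qquad U=K+2s .
\end{equation}
This is possible because the right-hand side runs continuously from $0$ to $\infty$.

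The inequality between the arithmetic and geometric means gives
\begin{multline}
2\sqrt{(n+1)m}\,|\psi_n\psi_{n+1}|\le\frac{m(n+1+s)}{m+s}|\psi_n|^2\\
+\frac{(n+1)(m+s)}{n+1+s}|\psi_{n+1}|^2 .
\end{multline}
Summation over $n$ yields $2|\av{\hat a^\dagger\hat b}|\le\sum_nw_n|\psi_n|^2$, with
\begin{equation}
w_n=\frac{m(n+1+s)}{m+s}+\frac{n(m+1+s)}{n+s}.
\end{equation}
In terms of $u=(n+s)(m+s)=nm+s(U-s)$, this is
\begin{equation}
w_n=U+2+2s-\frac{sU(U+1)}{u}.
\end{equation}
Consequently
\begin{multline}
1+t+\frac{nm}{t}-w_n=\Bigl[\frac ut+\frac{sU(U+1)}u\Bigr]\\
+t-\frac{s(U-s)}t-U-1-2s .
\end{multline}
By Eq.~(\ref{ts}), the square bracket is at least $2\sqrt{sU(U+1)/t}=2(U+1)$. Moreover, $s(U-s)/t=U+1-s(U+1)/U$. Hence
\begin{equation}
1+t+\frac{nm}t-w_n\ge s\Bigl[\frac U{U+1}+\frac{U+1}U-2\Bigr]\ge0,
\end{equation}
which proves Eq.~(\ref{HZ0}). Minimization over $t$ gives
\begin{equation}
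|\av{\hat a^\dagger\hat b}|\le\av{\hat n_a\hat n_b}^{1/2}+\tfrac12,
\end{equation}
with equality for $(|1,0\rangle+|0,1\rangle)/\sqrt2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
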